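\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSd}{\mathbb{S}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\bPhi}{\overline{\Phi}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{\bfseries Gaussian polytopes: cumulant bounds by telescoping}
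\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex hull of a Poisson point process in $\RR^d$ with Gaussian intensity is considered. A short and elementary proof is given of the cumulant bound of Grote and Th\"ale for its volume, its face numbers and the associated empirical measures. The facets are grouped by their outer normals, each group is approximated on every scale by a bounded local random variable, and the cumulants are telescoped over the scales. The argument also lowers the exponent of $k!$ in the bound, from $3d+5$ to $d+2$ in the case of the volume. The concentration inequalities, normal approximations and moderate deviation principles that rest on this bound improve accordingly.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

Gaussian polytopes, the convex hulls of independent standard Gaussian points in $\RR^d$, form one of the basic models of stochastic geometry. The study of their mean values goes back to R\'enyi and Sulanke \cite{RS} and was continued, among others, by Affentranger and Schneider \cite{AS}. Upper variance bounds are due to Hug and Reitzner \cite{HR}, central limit theorems to Hueter \cite{Hueter} and to B\'ar\'any and Vu \cite{BV}, and precise variance asymptotics to Calka and Yukich \cite{CY}. For a Poisson number of points, Grote and Th\"ale \cite{GT} added concentration inequalities, strong laws, bounds on the relative error in the central limit theorem and moderate deviation principles. They deduce all of these from one result, a bound on the cumulants of all orders \cite[Theorem 4.1]{GT}.

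To our knowledge, the proof in \cite{GT} is the only one available for this bound. It follows the cluster measure method of Baryshnikov and Yukich \cite{BY} and of Eichelsbacher, Rai\v{c} and Schreiber \cite{ERS}; see \cite{Fenzl,Grote} for further developments. The polytope is first transformed into a germ-grain model, for which several tail estimates are imported from \cite{CY}. Then moment bounds and a clustering lemma are proved and inserted into an expansion of the cumulant measures. None of these estimates is uniform in the distance of a point from the origin, and the resulting multiple integrals require a long analysis.

\medskip

The aim of this paper is to prove the cumulant bound, with smaller exponents, without any of these tools. The proof has three steps.
\begin{itemize}
\item[--] Each functional is a sum over the facets of terms that depend on one facet only (Section \ref{subsec:facets}).
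\item[--] The facets are grouped by their outer normals. With probability $1-O(e^{-ct})$, a group is determined by $O(t)$ points in a cylinder of radius $\sqrt t$ (Section \ref{subsec:loc}).
\item[--] When $t-1$ is replaced by $t$, the cumulant of the resulting approximation changes by an amount that is bounded by counting trees, and these amounts are summable (Section \ref{sec:cumulant}).
\end{itemize}
Beyond the definitions, we use only the Mills ratio, basic properties of joint cumulants and Cayley's formula.

Each step has a precedent. The closest one is the dependency graph approach of Reitzner \cite{Reitzner} and of B\'ar\'any and Vu \cite{BV}, from which we take the subdivision into cells. There, one scale is chosen so large that the approximation succeeds in all cells at once. This scale grows with the number of points, which would spoil a cumulant bound by iterated logarithms, and we avoid the loss by using all scales. Decompositions into terms of increasing range are a standard device for weakly dependent sums, see for example Fischer \cite{Fischer}. Bounding cumulants by counting connected tuples goes back at least to Janson \cite{Janson}; for the count by spanning trees see F\'eray, M\'eliot and Nikeghbali \cite{FMN}. Our pair of an inner and an outer cap of comparable measure is modelled on the cap coverings of B\'ar\'any and Larman \cite{BL}. Finally, Lemma \ref{lem:faces} is the classical partition of the faces that comes from a line shelling \cite{BM} and underlies McMullen's $h$-vector \cite{McMullen}.

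\medskip

The results for the volume and the face numbers are stated in Section \ref{subsec:main}. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:empirical} contains the cumulant bound in its general form, for empirical measures. All other results are derived from it in Section \ref{sec:deduction}. The bound itself is proved in Sections \ref{sec:local} and \ref{sec:cumulant}, which do not depend on Section \ref{sec:deduction}.

\subsection{Statement of the main results}\label{subsec:main}

Let $d\ge2$, let $\gamma_d$ be the standard Gaussian measure on $\RR^d$, and let $\cP_\la$ be a Poisson point process with intensity measure $\la\gamma_d$. We write $K_\la$ for its convex hull and $f_j(K_\la)$ for the number of $j$-dimensional faces of $K_\la$, where $j\in\{0,\ldots,d-1\}$. The $k$th cumulant of a random variable $X$ is denoted by $\cum_k[X]$.

\begin{thm}[Cumulant bounds]\label{thm:cum}
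There are constants $C,\la_0\in(0,\infty)$, depending only on $d$, such that for all $\la\ge\la_0$ and all $k\ge2$,
\begin{align*}
|\cum_k[\vol(K_\la)]|&\le C^k\,(k!)^{d+2}\,(\log\la)^{\frac{d-1-k}{2}},\\
|\cum_k[f_j(K_\la)]|&\le C^k\,(k!)^{j+\frac{d+5}{2}}\,(\log\la)^{\frac{d-1}{2}}.
\end{align*}
\end{thm}

In \cite{GT} the exponent of $k!$ is $3d+5$ for the volume, $d+5$ for $f_0$, and $j(3d+1)+5$ for $f_j$ with $j\ge1$. The exponents above are smaller in every case. For the next result, let $\Phi$ be the standard Gaussian distribution function.

\begin{thm}[Concentration, normal approximation and moderate deviations]\label{thm:cons}
Let $X_\la=\vol(K_\la)$ and $\alpha\ge d+2$, or let $X_\la=f_j(K_\la)$ and $\alpha\ge j+\frac{d+5}2$. Put $Z_\la:=(X_\la-\EE[X_\la])/\sqrt{\var[X_\la]}$. There are constants $c_0,c_1,c_2\in(0,\infty)$, depending only on $d$ and $\alpha$, such that the following holds with $\Delta_\la:=c_0(\log\la)^{(d-1)/4}$ for all sufficiently large $\la$.
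\begin{description}
\item[(i)] For all $y\ge0$,
\[
\PP(|Z_\la|\ge y)\le 2\exp\Big(-\frac14\min\Big\{\frac{y^2}{2^\alpha},\,(\Delta_\la y)^{1/\alpha}\Big\}\Big).
\]
\item[(ii)] For $0\le y\le c_1\Delta_\la^{1/(2\alpha-1)}$ and both choices of the sign,
\[
\Big|\log\frac{\PP(\pm Z_\la\ge y)}{1-\Phi(y)}\Big|\le c_2\,(1+y^3)\,\Delta_\la^{-1/(2\alpha-1)}.
\]
\item[(iii)] One has $\sup_{y\in\RR}|\PP(Z_\la\le y)-\Phi(y)|\le c_2\,\Delta_\la^{-1/(2\alpha-1)}$.
\item[(iv)] If $a_\la\to\infty$ and $a_\la\Delta_\la^{-1/(2\alpha-1)}\to0$, then $(Z_\la/a_\la)$ satisfies a moderate deviation principle on $\RR$ with speed $a_\la^2$ and rate function $x^2/2$.
\end{description}
\end{thm}

Taking for $\alpha$ the exponents of \cite{GT} gives Theorems 1.1, 1.6 and 1.9 of that paper. Its Theorems 1.3 and 1.5 are covered by the next statement, see also Remark \ref{rem:lower}.

\begin{thm}[Strong laws and moments]\label{thm:slln}
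\begin{description}
\item[(i)] Let $\la_n=\beta^n$ with $\beta>1$, let $p>\frac{d-3}{2d}$ and $p'>\frac12$. Then, almost surely as $n\to\infty$,
\[
\frac{\vol(K_{\la_n})-\EE[\vol(K_{\la_n})]}{(\log\la_n)^{pd/2}}\longrightarrow0
\qquad\text{and}\qquad
\frac{f_j(K_{\la_n})-\EE[f_j(K_{\la_n})]}{(\log\la_n)^{p'(d-1)/2}}\longrightarrow0.
\]
\item[(ii)] There are constants $v_d,v_{d,j}\in(0,\infty)$ such that, for every fixed $k\in\NN$ and as $\la\to\infty$,
\[
\EE[\vol(K_\la)^k]\sim v_d^k\,(\log\la)^{kd/2}
\qquad\text{and}\qquad
\EE[f_j(K_\la)^k]\sim v_{d,j}^k\,(\log\la)^{k(d-1)/2}.
\]
\end{description}
\end{thm}

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the centred closed ball of radius $r$ in $\RR^d$, $|A|$ for the cardinality of a set $A$, and $\conv A$ and $\pos A$ for its convex and positive hull. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from one occurrence to the next.

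\subsection{The critical radius}

As in \cite{CY,GT}, put
\[
R=R_\la:=\sqrt{2\log\la-\log(2^{d+1}\pi^d\log\la)}.
\]
Let $\bPhi:=1-\Phi$ and $\varphi:=\Phi'$. The standard bounds on the Mills ratio state that
\[
s\le\varphi(s)/\bPhi(s)\le\max\{s,0\}+1,\qquad s\in\RR.
\]
They give $\la\bPhi(R)\to(2\pi)^{(d-1)/2}$ as $\la\to\infty$. From now on $\la$ is so large, depending only on $d$, that
\begin{equation}\label{eq:R}
1\le\log\la\le R^2\le2\log\la,\qquad 1\le\la\bPhi(R)\le C,\qquad T:=\frac1{2\bPhi(R)}\ge R^2.
\end{equation}
In particular, $c\la\le T\le\la/2$. The function $-(\log\bPhi)'=\varphi/\bPhi$ is at most $2R$ on $(-\infty,R]$ and at least $R$ on $[R,\infty)$. Hence, for $h\ge0$ and $q\le R$,
\begin{equation}\label{eq:mills}
\bPhi(q-h/R)\le e^{2h}\,\bPhi(q)\qquad\text{and}\qquad\bPhi(R+h/R)\le e^{-h}\,\bPhi(R).
\end{equation}
Moreover, for $q\in[0,R]$,
\begin{equation}\label{eq:mills2}
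\bPhi(q)\ge\bPhi(R)+(R-q)\varphi(R)\ge\big(1+R(R-q)\big)\,\bPhi(R).
\end{equation}

\subsection{The volume and face functionals}

Almost surely, any $d+1$ points of $\cP_\la$ are affinely independent, and any $d$ points of $\cP_\la\cup\{e_1\}$ are linearly independent, where $e_1,\ldots,e_d$ is the standard basis. We always assume this. Then all proper faces of $K_\la$ are simplices, and we identify a face with its set of vertices. A facet is a face of dimension $d-1$. The following functionals are those of \cite{CY,GT}.

\begin{definition}
For $x\in\cP_\la$, let $\cone(x)$ be the union of the cones $\pos F$ over all facets $F$ that contain $x$, and put
\begin{align*}
\xi_V(x,\cP_\la)&:=\frac Rd\Big(\vol\big(\cone(x)\cap B_R\big)-\vol\big(\cone(x)\cap K_\la\big)\Big),\\
\xi_{f_j}(x,\cP_\la)&:=\frac1{j+1}\,\big|\{G: G\text{ is a $j$-dimensional face of }K_\la,\ x\in G\}\big|.
\end{align*}
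For $\xi\in\Xi:=\{\xi_V,\xi_{f_0},\ldots,\xi_{f_{d-1}}\}$, the empirical measure is $\mu_\la^\xi:=\sum_{x\in\cP_\la}\xi(x,\cP_\la)\,\delta_x$. For a bounded measurable $f:\RR^d\to\RR$ we write
\[
\langle f_R,\mu_\la^\xi\rangle:=\sum_{x\in\cP_\la}f(x/R)\,\xi(x,\cP_\la).
\]
\end{definition}

The total mass of $\mu_\la^{\xi_{f_j}}$ is $f_j(K_\la)$. On the event $\Omega_0$ that the origin is an interior point of $K_\la$, the total mass of $\mu_\la^{\xi_V}$ is
\[
V_\la:=R\,\big(\vol(B_R)-\vol(K_\la)\big).
\]
We never condition on $\Omega_0$, so we treat $V_\la$ as a random variable in its own right. Since $\Omega_0$ occurs as soon as each open orthant contains a point of $\cP_\la$,
\begin{equation}\label{eq:origin}
\PP(\Omega_0^c)\le2^de^{-\la/2^d}.
\end{equation}

\subsection{Cumulants}

The joint cumulant of random variables $Z_1,\ldots,Z_k\in L^k$ is
\[
\cum[Z_1,\ldots,Z_k]:=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\EE\Big[\prod_{m\in I}Z_m\Big],
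\]
where $\pi$ runs through the partitions of $\{1,\ldots,k\}$, and $\cum_k[X]=\cum[X,\ldots,X]$. It is symmetric, multilinear and continuous on $L^k$. It vanishes if its arguments split into two non-empty groups that are independent of each other. We refer to \cite{DJS,Janson} for these facts. An ordered partition is encoded by a map from $\{1,\ldots,k\}$ to itself, so that $\sum_\pi|\pi|!\le k^k$. Therefore, if $|Z_m|\le M$ for all $m$, then
\begin{equation}\label{eq:trivial}
|\cum[Z_1,\ldots,Z_k]|\le k^kM^k\,\PP(Z_1\ne0).
\end{equation}

\section{Main results for empirical measures}\label{sec:empirical}

Define the exponents $\alpha[\xi_V]:=d+2$ and $\alpha[\xi_{f_j}]:=j+\frac{d+5}2$. The following theorem is the central result of this paper.

\begin{thm}[Cumulant bounds for empirical measures]\label{thm:main}
There are constants $C,\la_0\in(0,\infty)$, depending only on $d$, such that for all $\la\ge\la_0$, all $k\in\NN$, all $\xi\in\Xi$ and all bounded measurable $f:\RR^d\to\RR$,
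\[
\big|\cum_k[\langle f_R,\mu_\la^\xi\rangle]\big|\le C^k\,\|f\|_\infty^k\,R^{d-1}\,(k!)^{\alpha[\xi]}
\qquad\text{and}\qquad
|\cum_k[V_\la]|\le C^k\,R^{d-1}\,(k!)^{d+2}.
\]
\end{thm}

The first cumulant in this statement is the integral of the $k$th tensor power of $f_R$ against the $k$th cumulant measure of $\mu_\la^\xi$. Thus Theorem \ref{thm:main} contains \cite[Theorem 4.1]{GT}. In the same way, the next result contains \cite[Theorems 3.1--3.4]{GT}.

\begin{thm}[Concentration, normal approximation and moderate deviations]\label{thm:consemp}
Let $\xi\in\Xi$ and $\alpha\ge\alpha[\xi]$. Let $f$ be bounded, measurable, continuous at every point of the unit sphere $\SSd$, and not identically zero on $\SSd$. Then Theorem \ref{thm:cons} holds for $X_\la=\langle f_R,\mu_\la^\xi\rangle$, where $c_0$ and the lower threshold for $\la$ may also depend on $f$.
\end{thm}

The moderate deviation principle for the measures themselves \cite[Theorem 3.5]{GT} is obtained there from these results by the lifting argument of \cite{ERS}. We have nothing to add to that step and do not repeat it.

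\section{Proof of the main results}\label{sec:deduction}

In this section we take Theorem \ref{thm:main} for granted. As in \cite{GT}, two known results turn it into limit theorems. The first is the method of cumulants. Its four parts are, in this order, the corollary to Lemma 2.4 in \cite{SS}, Lemma 2.3 in \cite{SS} in the form of \cite[Corollary 3.2]{ERS}, Corollary 2.1 in \cite{SS}, and Theorem 1.1 in \cite{DE}. See also the survey \cite{DJS}.

\begin{lem}\label{lem:SS}
Let $\alpha\ge1$ and $\Delta_\la\to\infty$. Let $(Z_\la)$ be centred random variables with variance one such that $|\cum_k[Z_\la]|\le(k!)^\alpha\Delta_\la^{2-k}$ for all $k\ge3$ and all sufficiently large $\la$. Then assertions {\rm(i)--(iv)} of Theorem \ref{thm:cons} hold for $(Z_\la)$ and $(\Delta_\la)$, with $c_1$ and $c_2$ depending only on $\alpha$.
\end{lem}

The second provides the normalization. It is taken from \cite[Theorems 1.4 and 2.1]{CY}, where the positivity of the variance constants builds on \cite{BV}.

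\begin{lem}\label{lem:CY}
Let $\xi$ and $f$ be as in Theorem \ref{thm:consemp}. As $\la\to\infty$, each of the quantities $\var[\langle f_R,\mu_\la^\xi\rangle]$, $R^2\var[\vol(K_\la)]$ and $\EE[f_j(K_\la)]$, divided by $(\log\la)^{(d-1)/2}$, has a finite and positive limit.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:cum}, \ref{thm:cons} and \ref{thm:consemp}]
Theorem \ref{thm:cum} follows from Theorem \ref{thm:main} with $f\equiv1$, from \eqref{eq:R}, and from the identity $\cum_k[V_\la]=(-R)^k\cum_k[\vol(K_\la)]$ for $k\ge2$.

Put $L:=(\log\la)^{(d-1)/4}$ and let $X$ be $\langle f_R,\mu_\la^\xi\rangle$ or $-V_\la$. The standardization $Z_\la$ of $-V_\la$ is that of $\vol(K_\la)$. By Theorem \ref{thm:main} and Lemma \ref{lem:CY} there is a constant $M\ge1$, depending only on $d$, $\xi$ and $f$, such that for large $\la$ and all $k\ge3$ the standardization of $X$ satisfies
\[
|\cum_k[Z_\la]|\le M^k(k!)^\alpha L^{2-k}\le(k!)^\alpha(L/M^3)^{2-k}.
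\]
Now apply Lemma \ref{lem:SS} with $\Delta_\la=L/M^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slln}]
Let $X$ be $f_j(K_\la)$ or $V_\la$, and let $k$ be even. The $k$th central moment of $X$ equals $\sum_\pi\prod_{I\in\pi}\cum_{|I|}[X]$, where $\pi$ runs through the partitions of $\{1,\ldots,k\}$ without singletons. These have at most $k/2$ blocks. Theorem \ref{thm:main} thus gives
\begin{equation}\label{eq:central}
\EE[(X-\EE[X])^k]\le C_{d,k}\,(\log\la)^{k(d-1)/4}.
\end{equation}
So, for $\varepsilon,\delta>0$, the probability that $|X-\EE[X]|$ exceeds $\varepsilon(\log\la)^{\delta+(d-1)/4}$ is at most $C_{d,k}\,\varepsilon^{-k}(\log\la)^{-k\delta}$. This is summable along $(\la_n)$ once $k\delta>1$. The Borel--Cantelli lemma and \eqref{eq:R} yield (i).

The case $k=1$ of Theorem \ref{thm:main} shows that $\EE[\vol(K_\la)]=\vol(B_R)+O(R^{d-2})$. Together with Lemma \ref{lem:CY} this is (ii) for $k=1$. By \eqref{eq:central}, every $L^k$-norm of the centred volume and of the centred face numbers is of smaller order than the respective mean. This gives (ii) for all $k$.
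\end{proof}

\begin{remark}\label{rem:lower}
The exponent for the volume must grow linearly with $d$, which confirms a suspicion expressed in \cite[Remark 3.6]{GT}. Indeed, fix $\la$ and let $s$ be large. With probability at least $\exp(-C_{d,\la}s^2)$, each of the unit balls around $\pm se_1,\ldots,\pm se_d$ contains a point of $\cP_\la$. In this case $K_\la$ contains the ball $B_{s/\sqrt d-1}$, so that $\vol(K_\la)\ge cs^d$. Comparing with Theorem \ref{thm:cons}\,(i), we see that any exponent $\alpha\ge1$ that can replace $d+2$ in Theorem \ref{thm:cum} satisfies $\alpha\ge d/2$.

The choice $s=\sqrt k$ also gives $\EE[\vol(K_\la)^k]\ge c_{d,\la}^k\,(k!)^{d/2}$ for large $k$. Hence, if $d\ge3$, the threshold for $\la$ in the moment bound \cite[Theorem 1.5\,(i)]{GT} has to depend on $k$. With thresholds depending on $k$, both parts of that theorem follow from Theorem \ref{thm:slln}\,(ii).
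\end{remark}

\section{Localization estimates}\label{sec:local}

This section contains the geometric part of the proof of Theorem \ref{thm:main}. By homogeneity we may assume that $\|f\|_\infty\le1$. Let $X$ be one of the random variables in that theorem, and put
\[
a:=j+1\quad\text{if }X=\langle f_R,\mu_\la^{\xi_{f_j}}\rangle,
\qquad
a:=\frac{d+1}2\quad\text{if }X=\langle f_R,\mu_\la^{\xi_V}\rangle\text{ or }X=V_\la.
\]
We refer to these as the face case and the volume case.

\subsection{Sums over facets}\label{subsec:facets}

A set $F$ of $d$ points of $\cP_\la$ is a basis of $\RR^d$, and all coordinates of $e_1$ in this basis are non-zero. Let $F^-\subseteq F$ consist of the points whose coordinate is negative.

\begin{lem}\label{lem:faces}
On $\Omega_0$, for every face $G$ of $K_\la$ of dimension $j\in\{0,\ldots,d-1\}$ there is exactly one facet $F$ with $F^-\subseteq G\subseteq F$.
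\end{lem}

\begin{proof}
On $\Omega_0$ the cones $\pos F$ over the facets cover $\RR^d$ and have disjoint interiors. Let $y$ be the barycentre of $G$ and let $\varepsilon>0$ be small. If $G\not\subseteq F$, then $y\notin\pos F$, and so $y+\varepsilon e_1\notin\pos F$. If $G\subseteq F$, then the coordinates of $y+\varepsilon e_1$ in the basis $F$ are positive on $G$ and have the signs of those of $e_1$ on $F\setminus G$. Thus $y+\varepsilon e_1\in\pos F$ if and only if $F^-\subseteq G\subseteq F$, and then it is an interior point of this cone. This happens for exactly one facet.
\end{proof}

Let $\bar f(G):=|G|^{-1}\sum_{x\in G}f(x/R)$, where $f\equiv1$ if $X=V_\la$. Define
\[
g(F):=\sum_{\substack{F^-\subseteq G\subseteq F\\|G|=j+1}}\bar f(G)
\qquad\text{and}\qquad
g(F):=R\,\bar f(F)\Big(\vol(\pos F\cap B_R)-\vol\big(\conv(F\cup\{0\})\big)\Big)
\]
in the face case and in the volume case, respectively. In both cases $g(F)$ is a function of the $d$ points of $F$ alone. By Lemma \ref{lem:faces} in the face case, and because the cones $\pos F$ tile $\RR^d$ in the volume case,
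\begin{equation}\label{eq:facetsum}
X=\sum_{F\text{ facet of }K_\la}g(F)\qquad\text{on }\Omega_0.
\end{equation}

\subsection{Cells and windows}

Choose a maximal set $\{u_1,\ldots,u_N\}\subseteq\SSd$ of points with mutual distances at least $1/(2R)$. Partition $\SSd$ into Borel cells $Q_1,\ldots,Q_N$ such that $\|w-u_i\|\le1/(2R)$ for $w\in Q_i$. Comparing areas of spherical caps shows that, for $r\ge1$, at most $Cr^{d-1}$ of the points $u_m$ lie within distance $r/R$ of a given $u_i$. In particular,
\begin{equation}\label{eq:N}
N\le CR^{d-1}.
\end{equation}

For a finite set $\cX\subseteq\cP_\la$, let $S_i(\cX)$ be the sum of $g(F)$ over all $d$-element sets $F$ which, for some $w\in Q_i$, are the set of all maximizers of $\langle\,\cdot\,,w\rangle$ on $\cX$. On $\Omega_0$, the sum $S_i(\cP_\la)$ runs over the facets whose outer unit normal lies in $Q_i$. We put
\[
Y_i:=S_i(\cP_\la)\quad\text{on }\Omega_0,\qquad Y_i:=X/N\quad\text{on }\Omega_0^c.
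\]
By \eqref{eq:facetsum} we have $X=Y_1+\cdots+Y_N$ almost surely.

Once $i$ is fixed, we write points as $x=su_i+z$ with $s\in\RR$ and $z\perp u_i$. For $t\in\NN$, the window of the $i$th cell on scale $t$ is the cylinder
\[
W_{i,t}:=\big\{su_i+z:\ |s-R|\le2t/R,\ \|z\|\le\sqrt t\,\big\}.
\]
It is convex, increases with $t$, and satisfies $R\vol(W_{i,t})=Ct^{(d+1)/2}$.

\begin{lem}\label{lem:windows}
\begin{description}
\item[(i)] Each $W_{i,t}$ meets at most $Ct^{(d-1)/2}$ of the windows $W_{1,t},\ldots,W_{N,t}$.
\item[(ii)] If $x\in W_{i,t}\setminus\{0\}$, then the segment from $x$ to $Rx/\|x\|$ lies in $W_{i,36t}$.
\end{description}
\end{lem}

\begin{proof}
Let $x\in W_{i,t}$ and let $y$ be a point of the sphere $R\,\SSd$ nearest to $x$. We claim that
\[
\|y-Ru_i\|\le6\sqrt t.
\]
This is trivial if $t\ge R^2$. Otherwise $\|x-y\|\le\|x-Ru_i\|\le\sqrt t+2t/R\le3\sqrt t$, and the claim follows from the triangle inequality. Consequently, $W_{i,t}\cap W_{m,t}\ne\emptyset$ forces $\|u_i-u_m\|\le12\sqrt t/R$, which proves (i). For (ii), note that $y=Rx/\|x\|$ and
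\[
0\le R-\langle y,u_i\rangle=\frac{\|y-Ru_i\|^2}{2R}\le\frac{18t}R.
\]
Hence $y\in W_{i,36t}$, and this set is convex.
\end{proof}

\subsection{Local approximation}\label{subsec:loc}

\begin{prop}\label{prop:local}
There is a constant $A\ge1$, depending only on $d$, with the following property. For all $i\in\{1,\ldots,N\}$ and $t\in\NN$ there is a function $Y_{i,t}$ of $\cP_\la\cap W_{i,t}$ such that
\[
|Y_{i,t}|\le At^a\qquad\text{and}\qquad\PP(Y_{i,t}\ne Y_i)\le Ae^{-t/A}.
\]
\end{prop}

\begin{proof}
Write $W:=W_{i,t}$ and $\nu:=\la\gamma_d$. It suffices to find an event $\cE$ with $\PP(\cE^c)\le Ce^{-ct}$ on which $|Y_i|\le Ct^a$ and $Y_i$ coincides with a function of $\cP_\la\cap W$. Indeed, $Y_{i,t}$ is then obtained by setting this function to zero wherever its modulus exceeds $Ct^a$.

\medskip\noindent
\emph{Step 1: Two caps.} Suppose that $t\le T$, and define $q\in[0,R]$ by $\bPhi(q)=t\,\bPhi(R)$. By \eqref{eq:R} and \eqref{eq:mills2},
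\begin{equation}\label{eq:q}
t\le\la\bPhi(q)\le Ct\qquad\text{and}\qquad q\ge R-(t-1)/R.
\end{equation}
Consider the inner and the outer cap
\[
H:=\{su_i+z:\ s\ge q,\ \|z\|\le1\},\qquad U:=\{su_i+z:\ s\ge q-(1+\|z\|)/R\}.
\]
Under $\gamma_d$ the coordinates $s$ and $z$ are independent. Let $\zeta$ be a standard Gaussian vector in $\RR^{d-1}$. Then \eqref{eq:mills} and \eqref{eq:q} give
\[
\nu(H)=\la\bPhi(q)\,\PP(\|\zeta\|\le1)\ge ct,\qquad
\nu(U)\le\la\bPhi(q)\,\EE\big[e^{2+2\|\zeta\|}\big]\le Ct.
\]
By \eqref{eq:q}, a point of $U$ with $\|z\|\le\sqrt t$ has $s\ge R-2t/R$. So every point of $U\setminus W$ satisfies $\|z\|^2>t$ or $s>R+2t/R$, and \eqref{eq:mills} yields
\[
\nu(U\setminus W)\le\la\bPhi(q)\,\EE\big[e^{2+2\|\zeta\|+(\|\zeta\|^2-t)/4}\big]+\la\bPhi(R)\,e^{-2t}\le Cte^{-t/4}.
\]

If $t>T$, we put $U:=\RR^d$, so that $\nu(U)=\la\le Ct$. In this case $t\ge R^2$, whence $B_R\subseteq B_{\sqrt t}\subseteq W$. The Gaussian tail bound $\gamma_d(\RR^d\setminus B_{\sqrt t})\le Ce^{-t/4}$ gives $\nu(U\setminus W)\le Cte^{-t/4}$ again.

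\medskip\noindent
\emph{Step 2: The event $\cE$.} Let $\cE$ be the event that
\[
\cP_\la\cap U\subseteq W\qquad\text{and}\qquad|\cP_\la\cap U|\le2\nu(U)+t,
\]
and, if $t\le T$, that in addition $\cP_\la\cap H\ne\emptyset$ and $\Omega_0$ occurs. Using the exponential Markov inequality for the second condition, the four conditions fail with probabilities at most
\[
\nu(U\setminus W),\qquad e^{(e-1)\nu(U)-2\nu(U)-t}\le e^{-t},\qquad e^{-\nu(H)},\qquad 2^de^{-t/2^d},
\]
respectively. The last bound follows from \eqref{eq:origin} and $t\le T\le\la$. Thus $\PP(\cE^c)\le Ce^{-ct}$ by Step~1.

\medskip\noindent
\emph{Step 3: On $\cE$, the variable $Y_i$ is local.} If $t>T$, then $\cP_\la=\cP_\la\cap W$ on $\cE$, and there is nothing to prove. Let $t\le T$ and $w\in Q_i$. Since $\|w-u_i\|\le1/(2R)\le1/2$, the vector $w$ is a positive multiple of $u_i+v$ for some $v\perp u_i$ with $\|v\|\le1/R$. Maximizing $\langle x,w\rangle$ therefore means maximizing $s+\langle z,v\rangle$. At a point of $\cP_\la\cap H$, this expression is at least $q-1/R$. So every maximizer on $\cP_\la$ satisfies
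\[
s+\|z\|/R\ge q-1/R,
\]
that is, it belongs to $\cP_\la\cap U\subseteq W$. Hence, for every $w\in Q_i$, the maximizers on $\cP_\la$ and on $\cP_\la\cap W$ are the same. It follows that $Y_i=S_i(\cP_\la)=S_i(\cP_\la\cap W)$ on $\cE$.

\medskip\noindent
\emph{Step 4: On $\cE$, the variable $Y_i$ is small.} Suppose first that $\Omega_0$ occurs. By Step 3, every facet $F$ that contributes to $Y_i$ is a subset of $\cP_\la\cap U\subseteq W$. In the face case no face is counted twice, by Lemma \ref{lem:faces}, and so
\[
|Y_i|\le|\cP_\la\cap U|^{j+1}\le Ct^{j+1}.
\]
In the volume case, the symmetric difference of $\pos F\cap B_R$ and $\conv(F\cup\{0\})$ is covered by the segments from $x$ to $Rx/\|x\|$, where $x\in\conv F\subseteq W$. Lemma \ref{lem:windows}\,(ii) gives $|g(F)|\le R\vol(\pos F\cap W_{i,36t})$. As the cones have disjoint interiors,
\[
|Y_i|\le R\vol(W_{i,36t})\le Ct^{(d+1)/2}.
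\]

If $\cE$ occurs but $\Omega_0$ does not, then $t>T$, so that $|\cP_\la|\le Ct$ and $K_\la\cup B_R\subseteq W$. Here $|Y_i|\le|X|$, and in the face case $|X|\le|\cP_\la|^{j+1}\le Ct^{j+1}$. Almost every ray from the origin meets at most two facets, so almost every point of $\RR^d$ lies in at most $2d$ of the sets $\cone(x)$. In the volume case we thus have $|X|\le2R\vol(W)\le Ct^{(d+1)/2}$. This completes the proof.
\end{proof}

\section{Proof of the cumulant bound}\label{sec:cumulant}

It remains to pass from local approximations to cumulants. This step involves no geometry.

\begin{prop}\label{prop:telescope}
Let $\cP$ be a Poisson point process, let $Y_1,\ldots,Y_N$ be random variables, and let $a,b>0$ and $A\ge1$. For each $i$, let $W_{i,1}\subseteq W_{i,2}\subseteq\cdots$ be measurable sets and let $Y_{i,t}$ be a function of $\cP\cap W_{i,t}$. Suppose that, for all $i$ and $t\in\NN$, the set $W_{i,t}$ meets at most $At^b$ of the sets $W_{1,t},\ldots,W_{N,t}$, and that
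\[
|Y_{i,t}|\le At^a,\qquad\PP(Y_{i,t}\ne Y_i)\le Ae^{-t/A}.
\]
Then $X:=Y_1+\cdots+Y_N$ has finite moments of all orders, and
\[
|\cum_k[X]|\le C^k\,N\,(k!)^{a+b+2},\qquad k\in\NN,
\]
with a constant $C$ that depends only on $a$, $b$ and $A$.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $a$, $b$ and $A$. Put $Y_{i,0}:=0$, $X_t:=\sum_iY_{i,t}$ and $D_{i,t}:=Y_{i,t}-Y_{i,t-1}$. Then
\begin{equation}\label{eq:D}
|D_{i,t}|\le2At^a\qquad\text{and}\qquad\PP(D_{i,t}\ne0)\le2Ae^{-(t-1)/A}.
\end{equation}
Hence $\sum_tD_{i,t}$ converges in $L^k$ for every $k$. Its sum is $Y_i$, because $Y_{i,t}\to Y_i$ in probability. So $X_t\to X$ in $L^k$, and
\[
\cum_k[X]=\sum_{t=1}^\infty\big(\cum_k[X_t]-\cum_k[X_{t-1}]\big).
\]

Fix $t$. Replacing the arguments one at a time, we write the $t$th summand as a sum of $k$ joint cumulants. In each of them the first argument is $X_t-X_{t-1}$, and each of the others is $X_t$ or $X_{t-1}$. By multilinearity, each of these is in turn a sum over $(i_1,\ldots,i_k)\in\{1,\ldots,N\}^k$ of terms
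\begin{equation}\label{eq:term}
\cum[D_{i_1,t},Z_2,\ldots,Z_k],\qquad Z_m\in\{Y_{i_m,t},Y_{i_m,t-1}\}.
\end{equation}
The $m$th argument in \eqref{eq:term} is a function of $\cP\cap W_{i_m,t}$. Join $m,m'\in\{1,\ldots,k\}$ by an edge if $W_{i_m,t}$ meets $W_{i_{m'},t}$. If this graph is disconnected, then the arguments split into two groups that depend on the restrictions of $\cP$ to disjoint sets, and \eqref{eq:term} vanishes. Otherwise the graph contains one of the $k^{k-2}$ trees on $\{1,\ldots,k\}$. For a given tree there are $N$ choices for $i_1$ and then, following the edges, at most $At^b$ choices for each further index. Bounding the non-zero terms by \eqref{eq:trivial} and \eqref{eq:D}, we obtain
\begin{align*}
\big|\cum_k[X_t]-\cum_k[X_{t-1}]\big|
&\le k\cdot k^{k-2}N(At^b)^{k-1}\cdot k^k(2At^a)^k\cdot2Ae^{-(t-1)/A}\\
&\le C^kN\,k^{2k}\,t^{(a+b)k}e^{-t/A}.
\end{align*}
For $r>0$ one has $t^re^{-t/(2A)}\le(2Ar)^r$, and $\sum_{t\ge1}e^{-t/(2A)}\le2A$. Summing over $t$ with $r=(a+b)k$ therefore gives $|\cum_k[X]|\le C^kNk^{(a+b+2)k}$. The claim follows from $k^k\le e^kk!$.
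\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:windows}\,(i) and Proposition \ref{prop:local}, the decomposition $X=Y_1+\cdots+Y_N$ of Section \ref{sec:local} satisfies the assumptions of Proposition \ref{prop:telescope} with $b=(d-1)/2$ and with a constant $A$ that depends only on $d$. By \eqref{eq:N} we have $N\le CR^{d-1}$. Finally, the exponent $a+b+2$ equals $j+\frac{d+5}2$ in the face case and $d+2$ in the volume case.
\end{proof}

\end{document}
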